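\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem*{theorem}{Theorem}
\title{The history of an inhomogeneous universe\\ is written on the same elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Friedmann-Lema\^itre universe with dust, radiation, curvature and a cosmological constant is described by elliptic functions of conformal time $u$. We extend this description to universes with no symmetry. The datum is a Riemannian $3$-metric $h$ at the Big Bang. The corresponding solution of the nonlinear Einstein equations is given by a series whose terms are curvature polynomials of $h$ multiplied by elliptic polylogarithms of $u$. These functions are independent of $h$, they live on the elliptic curve of the homogeneous model, and they are holomorphic at the Big Bang and at the end of cosmic time. When the Ricci tensor of $h$ is close to that of the homogeneous model in an analytic norm, the series converges geometrically and uniformly over the whole history, and also for complex $u$. This covers every analytic metric on every closed $3$-manifold, taken at a large enough scale. The term of order $n$ needs at most $2n-2$ nested integrations and, in the presence of radiation, at least $n$. For a metric of constant curvature $k$ the series reduces to the known elliptic solution.
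\end{abstract}

\section{Introduction}

The solution of the Friedmann-Lema\^itre equation by Weierstrass functions of conformal time, with all four usual contributions, goes back to Coquereaux and Grossmann \cite{CG} and to D\k{a}browski and Stelmach \cite{DS}. Coquereaux \cite{C} expressed it by attaching an elliptic curve to each history of the universe, and left aside departures from homogeneity and isotropy. The same curve was later used to define a gravitational entropy \cite{BT}, and as a background for linear Green functions \cite{CH}. Elliptic functions also solve some special inhomogeneous families, such as the Szekeres-Szafron models \cite{KW}. It is natural to ask what remains of the curve when the initial geometry is arbitrary.

Solutions with an arbitrary initial $3$-metric were introduced by Lifshitz and Khalatnikov \cite{LK} as formal expansions near the singularity. The first coefficients for two fluids are given in \cite{KKMS}. The related expansion in spatial gradients \cite{PSS,CDLP} has been worked out at low orders for dust with a cosmological constant \cite{RV}. In Newtonian theory, the second order is known by quadratures \cite{M} and all orders by Taylor recursions \cite{RSH}. Existence theorems, which do not provide formulae, are available near an isotropic singularity for one fluid \cite{AT}, over the whole history in homogeneous models \cite{Tod}, and near future infinity for radiation \cite{LV} or dust \cite{F}. We know of no earlier work that identifies the time dependence at all orders for the relativistic mixture, or that sums the expansion from the Big Bang to the end of time. We do both here.

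The article is self-contained, apart from the homogeneous solution and the usual $3+1$ form of Einstein's equations. Section 2 introduces the variables and states the theorem. Section 3 constructs the terms of the series and gives the first ones. Section 4 proves convergence and describes metrics to which the result applies. Section 5 is about the flat case. Section 6 shows that the class of functions cannot be much reduced, and comments on the scope of the result. The appendix collects what we need about iterated integrals.

The outcome can be summarized as follows. Inhomogeneity leaves the elliptic curve unchanged and enlarges the class of functions on it, from elliptic functions to their iterated integrals. The curve, punctured at the zeros and poles of the scale factor, determines all the functions of time. The initial metric determines all the functions of space. Double periodicity is lost at the first correction.

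\section{Einstein equations without symmetry and elliptic functions}

\subsection{The homogeneous history and its curve}

We take $c=8\pi G=1$. A \emph{history} is a choice of $\Lambda>0$, $C_m>0$, $C_r\ge0$ and $k\in\{0,\pm1\}$ such that
\[
P(a)=\tfrac{\Lambda}{3}a^4-ka^2+C_ma+C_r
\]
has simple roots. A prime denotes $d/du$ and a subscript $a$ denotes $d/da$. The scale factor is the solution of $a'^2=P(a)$ with $a(0)=0$ and $a>0$ for small $u>0$. Cosmic time is given by $dt=a\,du$.

According to \cite{CG,C}, $a$ is an elliptic function of order two on the curve $E$ with invariants
\[
g_2=\frac{k^2}{12}+\frac{\alpha\lambda}{3},\qquad
g_3=\frac{k-2\lambda}{216}-\frac{\alpha\lambda k}{18},\qquad
\text{where}\quad \lambda=\frac94\Lambda C_m^2,\quad \alpha=\frac{4C_r}{9C_m^2}.
\]
It has two simple poles $u_f,u_g$ on $E$. In the range of parameters favoured by observation they are real, $u_f$ corresponds to $t=\infty$, and the first positive zero of $a$ is $u_f+u_g$.

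We write $\cH=a'/a$ and $H=a'/a^2$. Near the origin $a$ vanishes to order $p$, with
\[
p=1,\quad a\sim\sqrt{C_r}\,u\quad(C_r>0),\qquad\qquad p=2,\quad a\sim C_mu^2/4\quad(C_r=0).
\]
Since $P$ has no cubic term, the Laurent expansion of $a$ at a pole $u_*$ has no constant term. Therefore
\begin{equation}\label{pole}
a^2=\frac{3}{\Lambda(u-u_*)^2}+O(1).
\end{equation}
Comparing poles, and using $a(0)=0$, we obtain
\begin{equation}\label{N}
N(u):=\int_0^ua^2=-\frac3\Lambda\Big[\zeta(u-u_f)+\zeta(u-u_g)+\zeta(u_f)+\zeta(u_g)+\big(\wp(u_f)+\wp(u_g)\big)u\Big].
\end{equation}

\subsection{Natural variables}

Let $(M,h)$ be a Riemannian $3$-manifold with connection $\nabla$. Put
\[
S=\Ric(h)-2kh,\qquad s=\tr_hS,
\]
and let $S^\circ$ be the trace-free part of $S$. In dimension three, $S=0$ means that $h$ has constant curvature $k$. We look for a space-time metric
\begin{equation}\label{metric}
g=a(u)^2\big(-du^2+\gamma(u,x)\big),\qquad \gamma(0,\cdot)=h .
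\end{equation}
Define $\psi$ by $e^{6\psi}=\det\gamma/\det h$, and write $\frac12\gamma^{-1}\gamma'=\psi'\,\mathrm{Id}+\Sigma$. The shear $\Sigma$ is trace-free.

The dust is at rest in these coordinates, with density $3C_ma^{-3}e^{-3\psi}$. Its equations of motion then hold identically. The radiation is a separately conserved perfect fluid, with pressure one third of its density, and it moves relative to the dust. We write its energy-momentum tensor as
\[
a^2T_{uu}=3C_rw,\qquad a^2T_{ui}=-3C_rJ_i,\qquad a^2T_{ij}=3C_r\big(\tfrac13w\gamma_{ij}+\Pi_{ij}\big).
\]
Eliminating the fluid velocity gives
\[
\Pi^i{}_j=\frac{3J^iJ_j-|J|^2\delta^i_j}{2w+\sqrt{4w^2-3|J|^2}},
\qquad\text{and we set}\qquad w=e^{-4\psi}(1+\nu).
\]
Here indices, norms and divergences refer to $\gamma$. We impose the adiabatic initial conditions $\nu=0$, $J=0$ at $u=0$.

Let $\Ric^\circ(\gamma)$ be the trace-free part of the endomorphism $\gamma^{-1}\Ric(\gamma)$. Consider the system
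\begin{align}
\gamma'&=2\psi'\gamma+\gamma\Sigma+\Sigma^{T}\gamma,\label{e1}\\
(a^2\Sigma)'&=-3a^2\psi'\Sigma-\eps^2a^2\Ric^\circ(\gamma)+3C_r\Pi,\label{e2}\\
(a\psi')'&=-a\psi'^2-\frac a3\tr\Sigma^2-\frac{C_m}2\big(e^{-3\psi}-1\big)-\frac{C_r}a(w-1),\label{e3}\\
\nu'&=-e^{4\psi}\big(\tr(\Sigma\Pi)+\eps\dv J\big),\label{e4}\\
J'&=-3\psi'J-\tfrac\eps3\,dw-\eps\dv\Pi .\label{e5}
\end{align}
The parameter $\eps$ counts spatial derivatives, and its physical value is $1$. At that value, \eqref{e2} is the trace-free part of the spatial Einstein equations. Equation \eqref{e3} is Raychaudhuri's equation minus its homogeneous version $\cH'=\Lambda a^2/3-C_m/(2a)-C_r/a^2$. Equations \eqref{e4} and \eqref{e5} express the conservation of radiation. They do not contain $a$, by conformal invariance. If $C_r=0$, we drop these two equations and the variables $\nu,J$.

The remaining Einstein equations are the constraints $\mathcal C=0$ and $\mathcal P=0$, where
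\begin{align}
\mathcal C&=\tfrac12\big(\mathrm{Scal}(\gamma)-6k\big)+6\cH\psi'+3\psi'^2-\tfrac12\tr\Sigma^2-\frac{3C_m}{a}\big(e^{-3\psi}-1\big)-\frac{3C_r}{a^2}(w-1),\label{ham}\\
\mathcal P&=-a^2(\dv\Sigma-2\,d\psi')-3C_rJ .\label{mom}
\end{align}
If $\mathcal E$ denotes the Einstein tensor plus $\Lambda g$ minus the total energy-momentum tensor, then $\mathcal C=\mathcal E_{uu}$ and $\mathcal P_i=-a^2\mathcal E_{ui}$.

\subsection{Functions of time, tensors of space, and the main result}

Let $E^\circ$ be $E$ with the zeros and poles of $a$ removed. The elliptic functions that are holomorphic on $E^\circ$ form the ring $\cO=\CC[a,a^{-1},a']$. An \emph{iterated primitive of length $l$} is a function $I_l$ obtained from a constant $I_0$ by
\[
I_i'=\varphi_iI_{i-1},\qquad \varphi_i\in\cO,\qquad i=1,\dots,l .
\]
We denote by $\cA_l$ the $\cO$-module spanned by those of length at most $l$. Its elements are the \emph{elliptic polylogarithms} of length at most $l$ (see the appendix), and $\cA_0=\cO$.

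An open subset $\cU$ of $\CC$ is \emph{admissible} if it is simply connected and contains $0$ but no other zero of $a$. It may contain poles of $a$. For a tensor field $Y$ on $M$ we use the norms
\[
\|Y\|_\rho=\sum_{m\ge0}\frac{\rho^m}{m!}\,\sup_M|\nabla^mY|_h .
\]

\begin{theorem}
Fix a history. For every $(M,h)$, the recursion of Section \ref{rec} gives a formal solution $\gamma=h+\sum_{n\ge2}\eps^n\gamma_n$, $\psi=\sum_{n\ge2}\eps^n\psi_n$, \dots\ of \eqref{e1}--\eqref{e5}. Let $Y_n$ be any of $\gamma_n,\Sigma_n,\psi_n,\nu_n,J_n$.
\begin{enumerate}
\item[(a)] $Y_n$ is a finite sum of terms $f(u)\,\mathbf R(x)$. Each $f$ belongs to $\cA_{2n-2}$, depends only on the history, and is holomorphic on every admissible set. Each $\mathbf R$ is built with $h$ by contractions from a product $\nabla^{m_1}S\otimes\dots\otimes\nabla^{m_q}S$, with $q\ge1$ and $\sum(m_i+2)\le n$.

\item[(b)] Let $\mathcal K$ be a compact subset of an admissible set $\cU$. There are positive constants $R,\delta,C$, independent of $(M,h)$, such that $\|S\|_R\le\delta$ implies
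\[
\sup_{u\in\mathcal K}\|Y_n(u)\|_{1/2}\le C\,2^{-n}\|S\|_R\qquad\text{for all }n .
\]
The sums at $\eps=1$ satisfy all the Einstein and fluid equations. They are the only solution of the form \eqref{metric}, with the matter and initial conditions described above, for which $\gamma,\nu,J$ are power series in $u$.

\item[(c)] If $C_r>0$ and $n$ is even, the functions $f$ in $\gamma_n$ cannot all be taken in $\cA_{n-1}$. For any history, $\gamma_2$ is elliptic in $u$ only if $S=0$.
\end{enumerate}
\end{theorem}

When $S=0$ every $Y_n$ vanishes, and we recover the solution of \cite{C}. For an ever-expanding history one may take $\mathcal K=[0,u_f]$. The series then gives the space-time for all $0<t<\infty$, with an error after order $n$ that is $O(2^{-n})$ uniformly in time.

\section{Solutions}

\subsection{Two integral operators}

The linear part of \eqref{e3} in $\psi$ is
\[
\mathcal L\psi=(a\psi')'-\Big(\frac{3C_m}2+\frac{4C_r}a\Big)\psi .
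\]
Differentiating $dH/dt+H^2=\Lambda/3-C_m/(2a^3)-C_r/a^4$ gives $\mathcal LH=0$. Hence $H\mathcal L\psi=\big(aH^2(\psi/H)'\big)'$, and $aH^2=P/a^3$. A second homogeneous solution $D$ and an inverse $\cG$ of $\mathcal L$ are therefore
\begin{equation}\label{green}
D=H\int_0^u\frac{a^3}{P},\qquad\qquad \cG f=H\int_0^u\frac{a^3}{P}\,F,\quad\text{where}\quad F=\int_0^uHf .
\end{equation}
The function $D$ has the form of Heath's growing mode \cite{H}. Near the origin, $D\sim u^2/4$ if $p=1$ and $D\sim u^2/10$ if $p=2$. We apply $\cG$ only to functions $f$ that are holomorphic at $0$ and are $O(au^2)$. Then $F=O(u^2)$ and $\cG f=O(u^4)$.

The integrands in \eqref{green} have poles at the roots of $P$, which are not punctures of $E^\circ$. Hermite reduction removes them. Since $P$ has simple roots, there are polynomials $U,V$ in $a$, both divisible by $a^3$, with $UP+VP_a=a^3$. Using $(1/a')'=-P_a/(2P)$ and integrating by parts, we find
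\begin{equation}\label{hermite}
\cG f=H\int_0^u\Big[(U+2V_a)F+\frac{2V}{a^2}f\Big]-\frac{2V}{a^2}F,\qquad
D=H\int_0^u(U+2V_a)-\frac{2V}{a^2}.
\end{equation}
Thus $D\in\cA_1$, and $f\in\cA_l$ implies $\cG f\in\cA_{l+2}$.

For the shear we shall use
\[
\cT y=\int_0^ua^{-2}\int_0a^2y,\qquad\qquad W=\cT1=\int_0^u\frac N{a^2}\in\cA_2 .
\]

\subsection{Analytical solutions}\label{rec}

The difference between the connections of $\gamma$ and $h$ is $\frac12\gamma^{il}(\nabla_j\gamma_{lm}+\nabla_m\gamma_{lj}-\nabla_l\gamma_{jm})$. With $*$ denoting a sum of contractions, it follows that
\begin{equation}\label{ric}
\Ric(\gamma)=2kh+S+\gamma^{-1}*\nabla^2\gamma+\gamma^{-1}*\gamma^{-1}*\nabla\gamma*\nabla\gamma .
\end{equation}
We insert the expansions in $\eps$ into \eqref{e1}--\eqref{e5}. At order two we take $\nu_2=0$, $J_2=0$ and
\begin{equation}\label{first}
\Sigma_2=-\frac N{a^2}S^\circ,\qquad \psi_2=-\frac{s}{12}D,\qquad
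\gamma_2=-2W\,S^\circ-\frac s6\,D\,h .
\end{equation}
Equation \eqref{e3} allows any multiple of $D$ in $\psi_2$. The multiple chosen here is the one required by the constraint \eqref{ham}, as we check in Section \ref{sum}.

At order $n\ge3$ the equations read
\begin{equation}\label{recursion}
\begin{gathered}
\nu_n'=(\cdots),\qquad J_n'=(\cdots),\qquad (a^2\Sigma_n)'=(\cdots),\\
\mathcal L\psi_n=f_n:=-\frac{C_r}a\nu_n+(\cdots),\qquad
\gamma_n'=2\psi_n'h+h\Sigma_n+\Sigma_n^Th+(\cdots).
\end{gathered}
\end{equation}
Each $(\cdots)$ is a polynomial, with coefficients in $\cO$, in $S$, in the terms of lower order and in their derivatives. We solve these equations in the order written. All primitives are taken from $u=0$, and $\psi_n=\cG f_n$. Only odd orders occur in $J$, and only even orders in the other fields. The next terms are, for example,
\begin{gather*}
J_3=-\frac19\Big(\int_0^uD\Big)ds,\qquad \nu_4=\frac19\Big(\int_0^u\!\!\int_0D\Big)\nabla^i\nabla_is,\\
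\psi_4=-\frac{s^2}{144}\,\cG\Big[aD'^2+\Big(\frac{9C_m}4+\frac{8C_r}a\Big)D^2\Big]
-\frac{|S^\circ|^2}3\,\cG\Big[\frac{N^2}{a^3}\Big]
-\frac{\nabla^i\nabla_is}9\,\cG\Big[\frac{C_r}a\int_0^u\!\!\int_0D\Big].
\end{gather*}

The recursion can be carried out monomial by monomial. It multiplies and integrates functions of $u$, and it multiplies and differentiates tensors on $M$. Each $\nabla$ comes with one factor $\eps$, and each $S$ with $\eps^2$. This gives the separated form and the description of $\mathbf R$ in part (a). The three inductions below apply to each monomial separately, and complete the proof of (a).

\paragraph{The Big Bang.}
The functions in \eqref{first} are holomorphic at $0$, with $\Sigma_2=O(u)$ and $\psi_2,\gamma_2=O(u^2)$. We claim that for $n\ge3$ all terms are holomorphic at $0$ and
\begin{equation}\label{orders}
J_n,\ \Sigma_n=O(u^3),\qquad \nu_n,\ \psi_n,\ \gamma_n=O(u^4).
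\end{equation}
Assume this for the lower orders. At order $n$, the right-hand sides of \eqref{e4}, \eqref{e5} and \eqref{e2} are $O(u^3)$, $O(u^2)$ and $O(a^2u^2)$ respectively. Next, $f_n=O(au^2)$, since $p\le2$ and since $p=1$ whenever $C_r\ne0$. Thus $\cG f_n$ is defined and is $O(u^4)$. Finally $\gamma_n'=O(u^3)$. This proves \eqref{orders} and shows that all the integrals converge.

\paragraph{The length.}
We claim that
\[
\nu_n\in\cA_{2n-4},\qquad J_n,\Sigma_n\in\cA_{2n-3},\qquad \psi_n,\gamma_n\in\cA_{2n-2},
\]
meaning that their functions of time lie in these modules. This holds for $n=2$. Lengths add under multiplication and do not increase under differentiation. Every monomial in a term $(\cdots)$ of \eqref{recursion} contains two lower-order factors or an explicit power of $\eps$. By induction its length is at most $2n-4$. This gives the claim for $J_n$ and $\Sigma_n$.

In the equation for $\nu_n$, the monomial linear in $J_{n-1}$ has length at most $2n-5$. The others contain three lower-order factors, or two factors and $\eps$, so their length is at most $2n-6$. Hence $\nu_n$ and $f_n$ lie in $\cA_{2n-4}$, and $\psi_n\in\cA_{2n-2}$ by \eqref{hermite}. Integrating the last equation of \eqref{recursion} gives the claim for $\gamma_n$.

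\paragraph{The end of time.}
Let $\cU$ be admissible. We claim that all terms are holomorphic on $\cU$, and that $\Sigma_n$, $\psi_n'$, $\gamma_n'$ vanish at each pole $u_*\in\cU$ of $a$. Assume this for the orders below $n$; there is nothing to assume when $n=2$.

The equations for $\nu_n$ and $J_n$ do not involve $a$, so these terms are holomorphic on $\cU$. The shear satisfies $(a^2\Sigma_n)'=a^2Y+3C_r\Pi_n$, where $Y$ is the coefficient of $\eps^n$ in $-3\psi'\Sigma-\eps^2\Ric^\circ(\gamma)$. We have $Y'(u_*)=0$, because $\psi'\Sigma$ has a double zero at $u_*$ and the lower-order terms of $\gamma'$ vanish there. By \eqref{pole}, $a^2Y$ has no residue. So $a^2\Sigma_n$ is meromorphic on $\cU$ with at most simple poles, and $\Sigma_n$ is holomorphic and vanishes at $u_*$.

The pair $(\psi_n,a\psi_n')$ satisfies a linear first-order system. Its coefficients are holomorphic on $\cU\setminus\{0\}$, because $1/a$ is. Its source $f_n$ is holomorphic too, because $\psi'^2$ and $\tr\Sigma^2$ have double zeros at the poles. The pair is holomorphic near $0$, so it extends to the simply connected set $\cU$. Dividing $a\psi_n'$ by $a$ gives $\psi_n'(u_*)=0$. Equation \eqref{e1} then gives the claim for $\gamma_n$. In particular no logarithm appears at $u_f$, at any order.

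\section{Convergence over the whole history}

The proof follows a solution along a path in the $u$-plane while the radius $\rho$ decreases. This is the classical Cauchy-Kovalevskaya method, in the Fuchsian form of \cite{BG,KR}. We give it in full because we need it along a path of prescribed length.

\subsection{A first-order system}

Write $\ll$ for coefficientwise inequality of power series in $\rho$. The definition of the norm and Leibniz's rule give
\begin{equation}\label{norms}
\|\nabla Y\|_\rho=\partial_\rho\|Y\|_\rho,\qquad \|Y\otimes\tilde Y\|_\rho\ll\|Y\|_\rho\|\tilde Y\|_\rho .
\end{equation}
Let $\Phi$ be an $O(3)$-equivariant map between tensor spaces, holomorphic near $0$. Its Taylor coefficients $\Phi_q$ are parallel tensors, and Cauchy's inequalities bound their norms by $Kr^{-q}$ for some $K,r>0$. Hence
\begin{equation}\label{analytic}
\|\Phi_q(Y^1,\dots,Y^q)\|_\rho\ll Kr^{-q}\|Y^1\|_\rho\cdots\|Y^q\|_\rho .
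\end{equation}
These constants do not depend on $(M,h)$.

Introduce the unknown
\[
X=(x_1,\dots,x_7)=\Big(\frac{\gamma-h}u,\ \frac{\eps\nabla\gamma}u,\ \frac\Sigma u,\ \frac\psi{u^2},\ \frac{\psi'}u,\ \frac\nu{u^2},\ \frac J{u^2}\Big)=\sum_{n\ge2}\eps^nX_n .
\]
Every $X_n$ is holomorphic on $\cU$. By \eqref{orders}, $X_n(0)=0$ for $n\ge3$. The field equations become
\begin{align*}
x_1'&=-x_1/u+2x_5h+hx_3+x_3^Th+B^1, & x_2'&=-x_2/u+B^2,\\
x_3'&=-(1/u+2\cH)x_3-\eps^2S^\circ/u+B^3, & x_4'&=(x_5-2x_4)/u,\\
x_5'&=-(1/u+\cH)x_5+u\Big(\frac{3C_m}{2a}+\frac{4C_r}{a^2}\Big)x_4-\frac{uC_r}{a^2}x_6+B^5, & x_6'&=-2x_6/u+B^6,\\
x_7'&=-2x_7/u+B^7 .
\end{align*}
The remainder $B$ has the form
\begin{equation}\label{B}
B=Q_0(u,X)+Q_1(u,X)\cdot\eps\nabla X+\eps^2Q_2(u,X)\cdot(2kh+S),\qquad Q_0=O(X^2),\quad Q_2=O(X).
\end{equation}
The $Q_i$ are equivariant and holomorphic for small $X$, \emph{including at $u=0$}. To see this, there are three points to check.
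\begin{itemize}
\item By \eqref{ric} and $\gamma=h+ux_1$, the terms of $\eps^2\Ric^\circ(\gamma)/u$ other than $\eps^2S^\circ/u$ are multiples of $\eps\nabla x_2$, of $u\,x_2*x_2$, or of $\eps^2x_1*(2kh+S)$.
\item The nonlinear terms containing $a$ carry the factors $C_mu^3/a$ or $C_ru^3/a^2$. Both are holomorphic at $0$.
\item The terms $\eps\,dw$, $\eps\dv J$ and $\eps\dv\Pi$ are divisible by $u^2$ when written in terms of $X$ and $\eps\nabla X$.
\end{itemize}
Therefore, for $n\ge3$,
\begin{equation}\label{lin}
X_n'=A(u)X_n+B_n ,
\end{equation}
where $B_n$ involves only lower orders. The matrix $A(u)$ commutes with $\nabla$, and $A(u)-A_0/u$ is holomorphic at $0$ for a constant matrix $A_0$.

The matrix $A_0$ is block triangular. On $(x_4,x_5)$ its diagonal block is
\[
\begin{pmatrix}-2&1\\2+2p&-1-p\end{pmatrix},\qquad\text{with eigenvalues }0\text{ and }-3-p .
\]
Its other diagonal entries are $-1$, $-2$ and $-1-2p$. The eigenvalue $0$ is simple and the others are negative, so $\theta^{A_0}$ is bounded for $\theta\ge1$.

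\subsection{The estimate}

Choose a closed Jordan domain $\mathcal D\subset\cU$ containing $\mathcal K$ and $0$ in its interior, whose boundary is smooth and avoids the poles of $a$. The image of a suitable disc under a Riemann map will do. Choose a path $u(\xi)$, $0\le\xi\le\ell$, parametrized by arc length. It leaves $0$ along the positive real axis, reaches $\partial\mathcal D$, and goes once around $\partial\mathcal D$. It stays in $\cU$, avoids the poles of $a$, and does not return to $0$.

The propagator of $X'=AX$ from $\xi'$ to $\xi$ is bounded by a constant $K_1$ for $0<\xi'\le\xi\le\ell$. Near the origin this follows from the bound on $(\xi/\xi')^{A_0}$ and Gronwall's inequality. On the rest of the path $A$ is bounded. Since $X_n(0)=0$, Duhamel's formula for \eqref{lin} gives
\[
\|X_n(u(\xi))\|_\rho\ll z_n(\xi,\rho):=K_1\int_0^\xi\|B_n(u(\xi'))\|_\rho\,d\xi'\qquad(n\ge3).
\]
By \eqref{first} we also have $\|X_2\|_\rho\ll z_2:=K_0\|S\|_\rho$ along the path, for some $K_0$.

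Suppose that $\|S\|_R\le\delta\le1$, where $R$ and $\delta$ are to be chosen. By part (a) and \eqref{norms}, each $z_n$ is finite and continuously differentiable for $\rho<R$. Put $Z=\sum\eps^nz_n$. By \eqref{analytic} and \eqref{B}, there are constants $K$ and $r\le1$, depending only on the history and the path, such that $\|B_n\|_\rho$ is majorized by the coefficient of $\eps^n$ in
\[
K\,\frac{Z^2+\eps\,\partial_\rho Z+\eps^2(1+\|S\|_\rho)Z}{1-Z/r}.
\]
Now set $\eps=2$ and consider the finite sum $Z_m=\sum_{n=2}^m2^nz_n$. All coefficients are non-negative. So, wherever $Z_m\le r/2$,
\[
\partial_\xi Z_m\le2KK_1\big(\tfrac12Z_m+2\partial_\rho Z_m+8Z_m\big)\le b\,(\partial_\rho Z_m+Z_m),\qquad b:=17KK_1 .
\]
The constant $b$ depends neither on $R$ nor on $h$. We choose
\[
R=b\ell+2,\qquad \rho(\xi)=1+b(\ell-\xi).
\]
The function $Z_m(\xi,\rho(\xi))$ starts at a value at most $4K_0\|S\|_R$. As long as it is at most $r/2$, its derivative is at most $b$ times its value. If $4K_0e^{b\ell}\delta<r/2$, it therefore never reaches $r/2$. Letting $m\to\infty$, we obtain
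\[
\sum_{n\ge2}2^n\|X_n(u)\|_1\le4K_0e^{b\ell}\|S\|_R\qquad\text{for }u\in\partial\mathcal D .
\]
For fixed $x\in M$, each $\nabla^jX_n(u,x)$ is holomorphic in $u$. The maximum principle extends the bound $|\nabla^jX_n|\le j!\,2^{-n}\,4K_0e^{b\ell}\|S\|_R$ to all of $\mathcal D$, including the poles of $a$. Summing over $j$ with $\rho=1/2$ proves the estimate in part (b).

\subsection{The sum solves Einstein's equations}\label{sum}

The series converge on $\mathcal D\times M$, with all their spatial derivatives, for $|\eps|\le3/2$. After decreasing $\delta$, the sums stay close to $\gamma=h$, $w=1$, $J=0$. Both sides of \eqref{e1}--\eqref{e5} are then holomorphic in $\eps$ and have the same Taylor coefficients. So these equations hold at $\eps=1$. On the real interval through $0$ in $\mathcal D$ the fields are real and $\gamma$ is positive definite.

We first check that $\Sigma$ and $\psi$ have their geometric meaning. Equation \eqref{e2} gives $\tr\Sigma=0$, and then \eqref{e1} gives $\det\gamma=e^{6\psi}\det h$. The tensor $\beta=a^2(\gamma\Sigma-\Sigma^T\gamma)$ satisfies
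\[
\beta'=-\psi'\beta+\beta\Sigma+\Sigma^T\beta,\qquad\beta(0)=0 .
\]
So $\beta=0$ and $\frac12\gamma^{-1}\gamma'=\psi'\,\mathrm{Id}+\Sigma$.

\paragraph{The constraints.}
Both fluids are conserved, so $\mathcal E$ is divergence-free. Equations \eqref{e2} and \eqref{e3} say that $\mathcal E_{ij}=-\frac13\mathcal C\gamma_{ij}$. The vanishing of the divergence therefore reads
\begin{equation}\label{bianchi}
\mathcal C'+2\psi'\mathcal C+a^{-2}\dv\mathcal P=0,\qquad \mathcal P'+3\psi'\mathcal P=\tfrac13a^2\,d\mathcal C .
\end{equation}
By \eqref{ham}, \eqref{mom} and \eqref{orders}, $\mathcal C$ and $\mathcal P$ are holomorphic at $u=0$, and $\mathcal P(0)=0$. Writing $\psi=\chi u^2+O(u^3)$, we find
\[
\mathcal C(0)=\tfrac12s+24\chi\quad(p=1),\qquad\qquad \mathcal C(0)=\tfrac12s+60\chi\quad(p=2).
\]
Formula \eqref{first} gives $\chi=-s/48$ and $\chi=-s/120$ respectively, so $\mathcal C(0)=0$. Suppose $\mathcal C=O(u^m)$ with $m\ge1$. The second equation of \eqref{bianchi} gives $\mathcal P=O(a^2u^{m+1})$, and the first then gives $\mathcal C=O(u^{m+2})$. Hence $\mathcal C$ and $\mathcal P$ vanish to infinite order, and so identically.

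\paragraph{Uniqueness.}
Take two power-series solutions with the same data, and mark their difference by brackets. Suppose that $[\gamma],[\nu],[J]$ are $O(u^m)$ with $m\ge1$. Since $J=O(u)$ and $\Pi=O(u^2)$, equations \eqref{e4} and \eqref{e5} give $[\nu],[J]=O(u^{m+1})$. Equation \eqref{e2} gives $[\Sigma]=O(u^m)$. The constraint \eqref{ham} gives
\[
6\cH[\psi]'+\Big(\frac{9C_m}a+\frac{12C_r}{a^2}\Big)[\psi]=O(u^{m-1}).
\]
The coefficient of $u^{m-2}$ on the left is that of $u^m$ in $[\psi]$, multiplied by $6m+12$ if $p=1$ and by $12m+36$ if $p=2$. So $[\psi]=O(u^{m+1})$, and \eqref{e1} gives $[\gamma]=O(u^{m+1})$. By induction the two solutions agree. This completes the proof of part (b).

\subsection{Initial metrics to which the theorem applies}\label{examples}

We need to compare the norms attached to two metrics. Let $\bar h/2\le h\le2\bar h$, let $\Gamma=\nabla-\bar\nabla$, and let $\|\cdot\|^-_\rho$ be the norm defined by $\bar h$. For a tensor $Y$ of rank two,
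\begin{equation}\label{compare}
\|Y\|_R\le4\|Y\|^-_\rho\qquad\text{whenever}\qquad 8R\big(\rho^{-1}+2\|\Gamma\|_\rho^-\big)\le1 .
\end{equation}
Indeed, convexity in $\rho$ and \eqref{norms} show that one application of $\bar\nabla$ costs a factor $1/d$ if the radius is reduced by $d$. Apply $\nabla$ a total of $m$ times, with $d=\rho/m$ each time. Each step adds at most $m+1$ contractions with $\Gamma$. Using $m^m\le e^mm!$, we get
\[
\sup|\nabla^mY|_h\le2^{1+m/2}\Big(\frac m\rho+(m+1)\|\Gamma\|^-_\rho\Big)^m\|Y\|^-_\rho
\le2\,m!\,4^m\big(\rho^{-1}+2\|\Gamma\|_\rho^-\big)^m\|Y\|^-_\rho ,
\]
and \eqref{compare} follows by summation.

\paragraph{Arbitrary shape and topology.}
Let $h_0$ be any real-analytic metric on any closed $3$-manifold, and take $k=0$. Applying \eqref{compare} in finitely many small charts, with $\bar h$ Euclidean, shows that $\Ric(h_0)$ has finite norm for some positive radius. For $h=L^2h_0$,
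\[
\|S\|_{R}=L^{-2}\,\|\Ric(h_0)\|_{R/L}\longrightarrow0\qquad(L\to\infty),
\]
where the norm on the right is that of $h_0$. The theorem applies for all large $L$. The metric $h_0$ need not be close to a homogeneous one.

\paragraph{Arbitrary wavelength.}
Let $\bar h$ be a flat torus ($k=0$) or the unit sphere ($k=1$). Let $h=\bar h+\eta\phi$, where $\phi$ is any finite sum of tensor harmonics, of scalar, vector or tensor type. Then $\sup|\bar\nabla^m\phi|\le c^{m+1}$ for some $c$. On the sphere this holds because the components of $\phi$ on the frame bundle $SO(4)$ are matrix coefficients of a finite-dimensional representation, on which $\bar\nabla$ acts by invariant vector fields.

Thus $\|\phi\|^-_\rho$ is finite for every $\rho$. Both $\Gamma$ and $S$ are $O(\eta)$ in the norm $\|\cdot\|^-_{16R}$, and \eqref{compare} gives $\|S\|_R=O(\eta)$. The theorem applies for small $\eta$, even if the modes enter the horizon long before the end of time.

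\section{Some specific features of the flat case $k=0$}

When $k=0$, each tensor $\mathbf R$ of order $n$ contains exactly $n$ derivatives of $h$. The series is then the gradient expansion of \cite{PSS,CDLP}, here with both fluids and $\Lambda$. Part (b) proves its convergence, uniformly in time, for the analytic metrics of Section \ref{examples}.

The function $D$ has a short closed form. Put
\[
\Delta_0=27C_m^4-\tfrac{256}3\Lambda C_r^3,\qquad
q(a)=18C_m^3a^3-24C_m^2C_ra^2+32C_mC_r^2a+128C_r^3 .
\]
The number $\Delta_0$ is proportional to the discriminant of $P$, so it is not zero. Comparing coefficients gives
\[
\Delta_0\,a^3=(32C_mC_r^2-18C_m^3a^2)P+q_aP-\tfrac12qP_a .
\]
Since $(q/a')'=q_a-qP_a/(2P)$, we conclude that
\[
\Delta_0\,D=\frac{q(a)}{a^2}+H\Big(32C_mC_r^2\,u-18C_m^3\,N(u)-128\,C_r^{5/2}\Big),
\]
where $N$ is the combination \eqref{N} of Weierstrass functions.

If radiation is also neglected, the curve is equianharmonic and $D=2(a-HN)/(3C_m)$. In this case $H'=-3C_m/(2a^2)$, so $D'=N/a^2$ and $D=W$. Formula \eqref{first} becomes
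\[
\gamma_2=-2D\big(\Ric(h)-\tfrac14\,\mathrm{Scal}(h)\,h\big),
\]
which is the known first gradient correction for dust \cite{PSS,RV}.

\section{Miscellaneous comments}

\paragraph{Why elliptic functions are not enough.}
We prove part (c). First, $a^2$ has no primitive in $\cO$, and neither has $a^{-2}$ when $C_r>0$. Otherwise the function would equal $q_aP+\frac12qP_a$ for a Laurent polynomial $q(a)$. Let $d$ and $e$ be the highest and lowest exponents of $q$.

The coefficient of $a^{d+3}$ is a non-zero multiple of $d+2$. This forces $d=-1$ for $a^2$, and $d\in\{-2,-5\}$ for $a^{-2}$. Hence $e\le-1$ in the first case and $e\le-2$ in the second. The lowest term of $q_aP+\frac12qP_a$ is then a non-zero multiple of $a^{e-1}$ if $C_r>0$, and of $a^e$ if $C_r=0$. This is a contradiction in each case. So $a^2du$ has a non-zero period on $E^\circ$, and the same holds for $a^{-2}du$ when $C_r>0$.

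In particular $W'=N/a^2$ is not elliptic. If $D$ were elliptic, $a^3/P$ would have an elliptic primitive. That primitive would have at most simple poles at the zeros of $a'$, and no other poles. Up to a constant it would be $q(a)/a'$ with $q=q_0+q_1a+q_2a^2$, and so $a^3=q_aP-\frac12qP_a$. The coefficients of $a^4$, $a^0$ and $a^2$ give successively $q_1=0$, $q_0=0$ and $q_2=0$, which is absurd. By \eqref{first}, $\gamma_2$ is elliptic only when $S^\circ$ and $s$ both vanish.

Now let $C_r>0$. Take $h=\bar h+\eta\phi$, where $\bar h$ has constant curvature $k$ and $\phi$ is a transverse trace-free harmonic with $(-\bar\nabla^i\bar\nabla_i+2k)\phi=\kappa\phi$ and $\kappa\neq0$. To first order in $\eta$, the fields $s,\psi,\nu,J$ vanish and $\gamma=\bar h+\eta\,y(u)\phi$, where
\[
(a^2y')'=-\eps^2\kappa\,a^2y,\qquad\text{so that}\qquad y=\sum_{m\ge0}(-\eps^2\kappa)^m\,\cT^m1 .
\]
Thus $\cT^m1$ is a linear combination of the functions $f$ that occur in $\gamma_{2m}$. It is an iterated primitive of length $2m$, with integrands alternately $a^2$ and $a^{-2}$. Each integrand has a non-zero period, so $\cT^m1\notin\cA_{2m-1}$ by the appendix. This completes the proof of the theorem.

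\paragraph{Aeons.}
In \cite{C} the periodicity of the solution is read as an infinite succession of identical universes. For parameters in the observed range, our theorem applies to $\mathcal K=[0,u_1]$ for any $u_1<u_f+u_g$. A sufficiently slowly varying inhomogeneous universe therefore continues analytically through the end of time, through the branch where $a<0$, and into the contracting branch. Along complex paths it can be continued across any fixed number of periods, with $R$ and $\delta$ depending on the path. By part (c), already its first correction fails to be doubly periodic.

\paragraph{What is not covered.}
The dust is irrotational, the singularity is isotropic, and the initial conditions are adiabatic. The isocurvature function of \cite{KKMS} is thus set to zero. The smallness condition keeps the solution away from shell crossings and shocks, and we have not optimized $R$ or $\delta$. We have not determined where, between $n$ and $2n-2$, the minimal length lies.

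\section*{Appendix: a short memo on elliptic polylogarithms}

Elements of $\cA_l$ are regarded as germs at a small positive value of $u$. They can be continued along every path in $E^\circ$.

\paragraph{Products and primitives.}
By definition, differentiation preserves $\cA_l$, and every primitive of an element of $\cA_l$ lies in $\cA_{l+1}$. Moreover $\cA_l\cA_m\subset\cA_{l+m}$. This follows by induction on $l+m$, since for iterated primitives
\[
(I_l\tilde I_m)'=\varphi_lI_{l-1}\tilde I_m+\tilde\varphi_mI_l\tilde I_{m-1}\in\cA_{l+m-1}.
\]

\paragraph{Monodromy.}
For a loop $c$ in $E^\circ$, let $\partial_c$ be analytic continuation along $c$ minus the identity. It is $\cO$-linear and commutes with $d/du$. We have $\partial_cI_1=I_0\oint_c\varphi_1du$. It follows that $\partial_cI_l$ is an iterated primitive of length $l-1$, with integrands $\varphi_2,\dots,\varphi_l$, starting from this constant. Hence any product of $l$ such operators annihilates $\cA_{l-1}$, whereas
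\[
\partial_{c_l}\cdots\partial_{c_1}I_l=I_0\prod_{i=1}^l\oint_{c_i}\varphi_i\,du .
\]
If $I_0\neq0$ and each $\varphi_i\,du$ has a non-zero period, then $I_l\notin\cA_{l-1}$.

\paragraph{Relation with the usual special functions.}
Elliptic polylogarithms were developed in \cite{BL,BDDT}. The union of the $\cA_l$ is the smallest algebra containing $\cO$ that is stable under integration. Enriquez and Zerbini \cite{EZ} prove that the functions $\tilde\Gamma$ of \cite{BDDT} provide a basis of this algebra over $\cO$. They also give a basis made of iterated integrals of a fixed set of forms, with one more form than there are punctures. In our case this means five forms with radiation and four without. These facts explain the terminology and are not used in the proofs.

\end{document}
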